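\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\auxD}{\mathsf{D}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\title{\bf The Lamb Shift of the Perfect Atom:\\
\large Supersymmetric Hydrogen at Orders $\alpha^5$ and $\alpha^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the spectrum of hydrogen-like atoms in $\cN=1$ supersymmetric quantum electrodynamics beyond the fine structure, for arbitrary constituent masses. We obtain the complete correction of order $\alpha^5$ for every level, the complete correction of order $\alpha^6$ for every level with nonzero orbital angular momentum, and the $\alpha^6\ln\alpha$ term for the $s$-levels. The spectrum was previously known to order $\alpha^4$, together with the $\alpha^5\ln\alpha$ term for an infinitely heavy nucleus. Supersymmetry reduces the two-body problem to a spin-$0$ and a spin-$\frac12$ channel, whose tree amplitudes are exactly those of the Klein--Gordon and Dirac equations in a Coulomb field. Both channels can be reconstructed from the scattering of scalars alone.
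\end{abstract}

\tableofcontents

\section{Introduction}

The fine structure of hydrogen follows from tree-level exchange. The Lamb shift is the first effect in which the atom is sensitive to loops, and so it is the natural place to ask what the cancellations between bosons and fermions do to a bound state. In this paper we answer that question in supersymmetric quantum electrodynamics (SQED).

Supersymmetric positronium was studied in refs.\ \cite{BLP,DVS}. The hydrogen-like atom, with two different constituents of masses $m$ and $M$, was solved to order $\alpha^4$ by Herzog and Klose \cite{HK} and independently by Rube and Wacker \cite{RW}. At that order the energy depends only on the principal quantum number and the superspin, which leaves an accidental degeneracy like that of the Dirac equation. Rube and Wacker showed that the degeneracy is lifted at order $\alpha^5\ln\alpha$, with the same coefficient as in QED when $M\to\infty$. They left open both the non-logarithmic terms and the dependence on $M$. Later work treated supersymmetry breaking in these atoms \cite{BJRW} and the different problem of bound states in $\cN=4$ super Yang--Mills theory \cite{CHH,SSTY}. To our knowledge the spectrum of the $\cN=1$ atom has not been taken further.

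Extending the component calculation of ref.\ \cite{HK} would be laborious. There are sixteen spin states, and photino exchange gives a potential of order $\alpha^3$ that would have to be iterated four times. We instead remove the supercharges from the problem exactly, before making any non-relativistic expansion. This step is a center-of-mass version of massive on-shell superspace \cite{BS,HKT,Trott}, and at zero velocity it gives the superspin wave functions of refs.\ \cite{HK,RW,BJRW}. We then match the resulting amplitudes to wave equations written in Todorov's variables \cite{Todorov}.

The derivation is a perturbative matching calculation in non-relativistic effective field theory \cite{CL,BeS,PS}. Apart from standard Coulomb matrix elements, it takes two results from the literature: the second Born approximation for Coulomb scattering \cite{Dalitz}, and the classical deflection angle of two charges at third order \cite{SVSB,BGHLZ}.

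Section \ref{sec:SQED} sets up the theory and its two-particle states. Section \ref{sec:amps} gives the scattering amplitudes through one loop. In section \ref{sec:Heff} we turn them into a Hamiltonian, and in section \ref{sec:levels} we evaluate the level shifts. Section \ref{sec:concl} discusses what remains to be done. The appendices contain the integrals and several independent checks. We begin by stating the spectrum.

\subsection{Results}
\label{sec:results}

Let the constituents have charges $-e$ and $Ze$, and set
\begin{equation}
\alpha=\frac{e^2}{4\pi}\ ,\qquad a=Z\alpha\ ,\qquad \mu=\frac{mM}{m+M}\ .
\end{equation}
The masses and the charge are renormalized on shell. The atom of ref.\ \cite{HK} has $Z=1$. As there, $\cR_j$ denotes the massive supermultiplet of superspin $j$. Each orbital $(n,l)$ gives two copies of $\cR_l$, one $\cR_{l+1/2}$ and, if $l>0$, one $\cR_{l-1/2}$. For an excited level, ``mass'' means the real part of the pole.

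We find that the mass of each multiplet is
\begin{equation}
\label{main}
W_{nj}+E^{(5)}+E^{(6)}\ .
\end{equation}
For $l>0$ the error is of order $\alpha^7$ up to logarithms. For $l=0$ it is of order $\alpha^6$, with no factor of $\ln\alpha$. The first term is the relativistic Balmer formula of Br\'ezin, Itzykson and Zinn-Justin \cite{BIZ}, evaluated at the superspin:
\begin{equation}
\label{BIZ}
W_{nj}^2=m^2+M^2+2mM\left[1+\frac{a^2}{\Bigl(n-j-\frac12+\sqrt{(j+\frac12)^2-a^2}\,\Bigr)^2}\right]^{-1/2} .
\end{equation}
Its expansion to order $a^4$ is the spectrum of refs.\ \cite{HK,RW},
\begin{equation}
\label{old}
W_{nj}=m+M-\frac{\mu a^2}{2n^2}-\frac{\mu a^4}{n^4}\left(\frac{n}{2j+1}-\frac38+\frac{\mu^2}{8mM}\right)+O(a^6)\ .
\end{equation}

The correction of fifth order is
\begin{equation}
\label{E5}
E^{(5)}=\frac{\mu^3a^4}{\pi n^3}\left[\frac{\alpha}{m^2}\,C_{\rm rad}(m)+\frac{Z^2\alpha}{M^2}\,C_{\rm rad}(M)+\frac{a}{mM}\,C_{\rm rec}\right] ,
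\end{equation}
with
\begin{align}
C_{\rm rad}(m)&=\left(\frac43\ln\frac{m}{\mu a^2}+\frac79\right)\delta_{l0}-\frac43\ln k_0(n,l)\ ,\label{Crad}\\
C_{\rm rec}&=\frac{14}{3}\ln\frac1a-\frac83\ln k_0(n,0)+\frac{38}{9}+\frac23\,h_n+2\ln\frac{\bar m_j}{\mu} &&(l=0)\ ,\label{Crec0}\\
C_{\rm rec}&=-\frac83\ln k_0(n,l)-\frac{1}{3l(l+1)(2l+1)} &&(l>0)\ .\label{Crecl}
\end{align}
Here $\ln k_0$ is the ordinary Bethe logarithm \eqref{bethe}, and
\begin{equation}
\label{hn}
h_n=\ln\frac2n+\sum_{k=1}^n\frac1k+\frac{n-1}{2n}\ .
\end{equation}
The superspin enters $E^{(5)}$ only through the two mass scales
\begin{equation}
\label{mbar}
\ln\bar m_0=\frac{M\ln M-m\ln m}{M-m}\ ,\qquad
\ln\bar m_{1/2}=\frac{M\ln m-m\ln M}{M-m}\ ,
\end{equation}
which have finite limits at $M=m$.

The remaining correction of sixth order is
\begin{align}
E^{(6)}&=\frac{2\mu^3a^6}{mM\,n^3}\,\ln\frac1a &&(l=0)\ ,\label{E60}\\
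E^{(6)}&=\frac{\mu^3a^6}{mM\,n^5}\;\frac{\bigl[2l(l+1)-1-\xi\bigr]\bigl[3n^2-l(l+1)\bigr]}{l(l+1)(2l-1)(2l+1)(2l+3)} &&(l>0)\ ,\label{E6l}
\end{align}
where $\xi=l,\ 0,\ -l-1$ for $j=l+\frac12,\ l,\ l-\frac12$ respectively.

Three consequences are worth pointing out. First, for $l>0$ all four multiplets of an orbital have the same $E^{(5)}$. The fine structure splittings of ref.\ \cite{HK} for these orbitals therefore have no correction of relative order $\alpha$, at any mass ratio.

Second, the splitting of the $s$-levels is corrected:
\begin{equation}
\label{ssplit}
E(\cR_{1/2})-E(\cR_0)=\frac{\mu a^4}{2n^3}\left[1-\frac{4a}{\pi}\,\frac{mM}{M^2-m^2}\ln\frac Mm+O(\alpha^2)\right] .
\end{equation}
The correction has the same form as the recoil correction to the hyperfine splitting of ordinary muonium \cite{Arnowitt}, with $4$ in place of $3$.

Third, the accidental degeneracy is lifted by a definite amount. For $Z=1$ and $M\to\infty$, the two $\cR_{1/2}$ multiplets with $n=2$ are separated at order $\alpha^5$ by
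\begin{equation}
E(2s)-E(2p)=\frac{m\alpha^5}{6\pi}\left[\ln\frac1{\alpha^2}+\ln\frac{k_0(2,1)}{k_0(2,0)}+\frac7{12}\right] .
\end{equation}
The first term is the result of ref.\ \cite{RW}. In QED the constant $7/12$ is replaced by $91/120$. With $\alpha^{-1}=137.036$, $\ln k_0(2,0)=2.812$ and $\ln k_0(2,1)=-0.030$, the bracket is $7.58$, whereas the leading logarithm alone gives $9.84$.

\section{SQED and its two-particle states}
\label{sec:SQED}

We label the families by $i=1,2$, with $m_1=m$, $m_2=M$, $e_1=-e$, $e_2=Ze$ and $\alpha_i=e_i^2/4\pi$. Each family has a Dirac fermion $\Psi_i=(\psi_i,\bar\psi^c_i)$ and two scalars $\phi_i$, $\chi_i$, all of charge $e_i$. The scalar $\phi_i$ lies in a chiral superfield and $\chi_i$ in an antichiral one. It is convenient to keep the auxiliary field $\auxD$. In signature $(+,-,-,-)$,
\begin{align}
\mathcal L={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}+i\bar\lambda\bar\sigma^\mu\partial_\mu\lambda+\tfrac12\auxD^2\nonumber\\
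&+\sum_i\Bigl[|\nabla_\mu\phi_i|^2+|\nabla_\mu\chi_i|^2-m_i^2\bigl(|\phi_i|^2+|\chi_i|^2\bigr)+\bar\Psi_i(i\slashed\nabla-m_i)\Psi_i\nonumber\\
&\qquad\quad+e_i\auxD\bigl(|\phi_i|^2-|\chi_i|^2\bigr)-\sqrt2\,e_i\bigl(\phi_i^\dagger\psi_i\lambda-\chi_i\psi^c_i\lambda+{\rm h.c.}\bigr)\Bigr]\ .
\end{align}
The theory has an R-symmetry, and a parity symmetry that exchanges $\phi_i$ with $\chi_i$. We regulate the ultraviolet by dimensional reduction. In the infrared we give the vector multiplet a small St\"uckelberg mass $\kappa$, which preserves supersymmetry, and drop terms that vanish as $\kappa\to0$.

The four states of particle $i$ form the Fock space of a doublet of fermionic oscillators $c_i$:
\begin{equation}
\ket{\phi_i}\ ,\qquad c^\dagger_{i\uparrow}\ket{\phi_i}\ ,\qquad c^\dagger_{i\downarrow}\ket{\phi_i}\ ,\qquad
\ket{\chi_i}=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}\ket{\phi_i}\ .
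\end{equation}
In the center-of-mass frame let the momenta be $p_1=(E_1,p\,\vec n)$ and $p_2=(E_2,-p\,\vec n)$, and define
\begin{equation}
W=\sqrt s=E_1+E_2\ ,\qquad \gamma=\cosh\zeta=\frac{p_1\cdot p_2}{mM}\ ,\qquad \sinh\zeta=\frac{pW}{mM}\ .
\end{equation}
Boosting each particle from rest gives the supercharge on asymptotic states,
\begin{equation}
Q=L_1c_1+L_2c_2\ ,\qquad L_1=\sqrt{E_1+p\,\vec\sigma\cdot\vec n}\ ,\qquad L_2=\sqrt{E_2-p\,\vec\sigma\cdot\vec n}\ .
\end{equation}
The Hermitian matrices $L_i$ commute, and satisfy $L_1^2+L_2^2=W$ and $\det L_i=m_i$. It follows that
\begin{equation}
\label{Qb}
\hat Q=\frac{L_1c_1+L_2c_2}{\sqrt W}\ ,\qquad b=\frac{L_2c_1-L_1c_2}{\sqrt W}
\end{equation}
are two independent doublets of canonical oscillators.

The $S$-matrix commutes with $\hat Q$ and $\hat Q^\dagger$, so it acts only on the four-dimensional Fock space of $b$. By R-symmetry it conserves $b^\dagger b$. Parity reverses $\vec n$ and, up to a phase, sends $c_i$ to $\epsilon c_i^\dagger$, where $\epsilon=i\sigma^2$. Since $L_i(\vec n)\epsilon=\epsilon L_i(-\vec n)^{\rm T}$, it sends $b$ to $\epsilon b^\dagger$. It therefore exchanges the sectors $b^\dagger b=0$ and $2$, and preserves the sector $b^\dagger b=1$.

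The full $16\times16$ amplitude for $\vec n\to\vec n'$ is thus given by two objects. The first is a number $\cA$, which describes both sectors $b^\dagger b=0,2$. We call these the spin-$0$ channel. They contain the two multiplets $\cR_l$, whose exact degeneracy was noted in ref.\ \cite{RW}. The second is a $2\times2$ matrix $\cF$ for the sector $b^\dagger b=1$. This is the spin-$\frac12$ channel, which contains $\cR_{l\pm1/2}$. Rotations and parity allow two structures in $\cF$, which we choose as
\begin{equation}
\label{Fdef}
\cF=H\,\bigl[(\gamma+1)+(\gamma-1)\Sigma\bigr]+N\,\frac{1+\Sigma}{1+x}\ ,\qquad
\Sigma=(\vec\sigma\cdot\vec n')(\vec\sigma\cdot\vec n)\ ,\quad x=\vec n\cdot\vec n'\ .
\end{equation}

\section{Scattering amplitudes}
\label{sec:amps}

Let the outgoing momenta be $p_3$ and $p_4$, and write
\begin{equation}
t=(p_1-p_3)^2=-q^2\ ,\quad u=(p_1-p_4)^2\ ,\quad S=4p_1\cdot p_2\ ,\quad S'=4p_1\cdot p_4=S+2t\ ,
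\end{equation}
so that $q^2=2p^2(1-x)$. Amplitudes are normalized so that $d\sigma/d\Omega=|\cA/8\pi W|^2$.

\subsection{Ward identities}

The functions $\cA$, $H$ and $N$ are determined by three processes with only scalars on the external legs:
\begin{equation}
\cA:\ \phi_1\phi_2\to\phi_1\phi_2\ ,\qquad
\cB:\ \phi_1\chi_2\to\phi_1\chi_2\ ,\qquad
\cC:\ \phi_1\chi_2\to\chi_1\phi_2\ .
\end{equation}
To see this, invert \eqref{Qb} and use $(E_1-p\,\vec\sigma\cdot\vec n)(E_2-p\,\vec\sigma\cdot\vec n)=mMe^{-\zeta\vec\sigma\cdot\vec n}$. The result is
\begin{align}
\ket{\phi_1\chi_2}&=\frac1W\Bigl[M\,\hat Q^\dagger_\uparrow\hat Q^\dagger_\downarrow+m\,b^\dagger_\uparrow b^\dagger_\downarrow-\sqrt{mM}\;\hat Q^\dagger e^{-\zeta\vec\sigma\cdot\vec n/2}\epsilon\,b^\dagger\Bigr]\ket{\phi_1\phi_2}\ ,\\
\ket{\chi_1\phi_2}&=\frac1W\Bigl[m\,\hat Q^\dagger_\uparrow\hat Q^\dagger_\downarrow+M\,b^\dagger_\uparrow b^\dagger_\downarrow+\sqrt{mM}\;\hat Q^\dagger e^{\zeta\vec\sigma\cdot\vec n/2}\epsilon\,b^\dagger\Bigr]\ket{\phi_1\phi_2}\ .
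\end{align}
In each line the first two terms scatter with amplitude $\cA$ and the last with $\cF$. Hence
\begin{equation}
\label{BC}
s\,\cB=(m^2+M^2)\cA+mM\,\tau_+\ ,\qquad s\,\cC=2mM\cA-mM\,\tau_-\ ,
\end{equation}
where $\tau_\pm=\tr\bigl[e^{\pm\zeta\vec\sigma\cdot\vec n'/2}\,\cF\,e^{\zeta\vec\sigma\cdot\vec n/2}\bigr]$. For $\cF=1$ these traces are $(\gamma+1)\pm(\gamma-1)x$, and for $\cF=\Sigma$ they are $(\gamma+1)x\pm(\gamma-1)$. For the matrix \eqref{Fdef} we get
\begin{equation}
\tau_+=\Bigl(4\gamma^2+\frac{st}{m^2M^2}\Bigr)H+2\gamma N\ ,\qquad \tau_-=4\gamma H+2N\ .
\end{equation}
Solving \eqref{BC} gives
\begin{equation}
\label{ward}
H=\frac{mM}{t}\,\bigl(\cB-\cA+\gamma\,\cC\bigr)\ ,\qquad N=\cA-2\gamma H-\frac{s}{2mM}\,\cC\ .
\end{equation}
These identities hold at all energies and to all loop orders. Since $\cB$ follows from $\cA$ by crossing, only $\cA$ and $\cC$ have to be computed.

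\subsection{Tree level}

Consider two scalar lines whose momenta change as $P_1\to P_1'$ and $P_2\to P_2'$. The exchange of a photon in Feynman gauge and of $\auxD$, with momentum $k$, together give the factor
\begin{equation}
\label{rung}
ie_1e_2\,\frac{(P_1+P_1')\cdot(P_2+P_2')\mp k^2}{k^2}\ .
\end{equation}
The upper sign is for $\phi\phi$ and the lower for $\phi\chi$. Thus $\cA^{(0)}=4\pi aS/q^2$, $\cB^{(0)}=4\pi aS'/q^2$ and $\cC^{(0)}=0$. By \eqref{ward}, $N^{(0)}=0$ and
\begin{equation}
\label{tree}
\cA^{(0)}=\frac{8\pi a\,mM}{q^2}\;2\gamma\ ,\qquad
\cF^{(0)}=\frac{8\pi a\,mM}{q^2}\,\bigl[(\gamma+1)+(\gamma-1)\Sigma\bigr]\ .
\end{equation}
These are the Born amplitudes of a Klein--Gordon and a Dirac particle of Lorentz factor $\gamma$ in a fixed Coulomb field. Photino exchange and the spin-spin force are both accounted for by the change of variables \eqref{Qb}.

\subsection{Form factors and vacuum polarization}
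\label{sec:ff}

The matrix elements of the current multiplet between one-particle states involve a single form factor $G_i(t)$. Indeed, at timelike momentum the current multiplet is one $\cR_{1/2}$ of definite parity. By section \ref{sec:SQED}, a particle-antiparticle pair contains exactly one $\cR_{1/2}$ of each parity, with $l=0$ and $l=1$. In particular there is no anomalous magnetic moment, as first found in ref.\ \cite{FR}.

We may therefore read off $G_i$ from the simplest vertex, $\auxD|\phi_i|^2$. Its only $t$-dependent correction is an exchange \eqref{rung} across the vertex. With $P^2=m_i^2-y(1-y)t$,
\begin{align}
G_i(t)-1&=\frac{\alpha_i}{4\pi}\int_0^1dy\left[2\ln P^2-\frac{2m_i^2-t}{P^2}\ln\frac{P^2}{\kappa^2}\right]-(t\to0)\nonumber\\
&=-\frac{\alpha_i\,q^2}{3\pi m_i^2}\ln\frac{m_i}{\kappa}+O(q^4)\ .\label{ff}
\end{align}
Similarly, the self-energy of the vector multiplet can be read off from that of $\auxD$, which contains only the loops of $\phi_i$ and $\chi_i$. It multiplies the tree amplitudes by
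\begin{equation}
\label{vp}
1+\sum_i\frac{\alpha_i}{2\pi}\int_0^1dy\,\ln\Bigl(1+y(1-y)\frac{q^2}{m_i^2}\Bigr)=1+\sum_i\frac{\alpha_i\,q^2}{12\pi m_i^2}+O(q^4)\ .
\end{equation}

\subsection{Double exchange}
\label{sec:double}

In the remaining one-loop diagrams, two members of the vector multiplet pass between the particles. Set $k'=k-p_1+p_3$ and
\begin{equation}
D_0=k^2,\quad D_0'=k'^2,\quad D_1=k^2-2k\cdot p_1,\quad D_2=k^2+2k\cdot p_2,\quad D_2'=k^2-2k\cdot p_4\ ,
\end{equation}
with the mass $\kappa$ understood in $D_0$ and $D_0'$. Each diagram for $\cA$ is $a^2\int d^4k/(i\pi^2)$ of one of the following integrands:
\begin{align}
\text{box:}&\quad\frac{(S-D_1-D_2)^2}{D_0D_0'D_1D_2}\ ,\label{d1}\\
\text{crossed box:}&\quad\frac{(S'+D_1+D_2'-2D_0)(S'+D_1+D_2'-2D_0')}{D_0D_0'D_1D_2'}\ ,\label{d2}\\
\text{one seagull:}&\quad-\sum_i\frac{8m_i^2-t+4D_i-D_0-D_0'}{D_0D_0'D_i}\ ,\label{d3}\\
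\text{two seagulls:}&\quad\frac{8}{D_0D_0'}\ ,\label{d4}\\
\text{two photinos:}&\quad-\frac{4D_0D_0'+4D_1D_2'-S'(D_0+D_0'-t)+2t(D_1+D_2')}{D_0D_0'D_1D_2'}\ .\label{d5}
\end{align}
The first two lines use \eqref{rung} for each rung. The last is a closed fermion loop with numerator $-2\tr[\slashed k(\slashed k-\slashed p_4)\slashed k'(\slashed k-\slashed p_1)]$. R-symmetry allows it only in the crossed topology.

Let $[\,\cdots]$ denote the integral of the inverse of the enclosed product, and define
\begin{equation}
\begin{gathered}
I_s=[D_0D_0'D_1D_2]\ ,\qquad I_u=[D_0D_0'D_1D_2']\ ,\\
T_s=[D_0D_1D_2]\ ,\qquad T_u=[D_0D_1D_2']\ ,\qquad T_i=[D_0D_0'D_i]\ ,\\
B_t=[D_0D_0']\ ,\qquad B_u=[D_1D_2']\ ,\qquad B_i=[D_0D_i]\ .
\end{gathered}
\end{equation}
No tensor reduction is needed. The numerators left over in \eqref{d1} and \eqref{d2} combine through $D_2+D_2'=D_0+D_0'-t$ and its analog for particle 1. We obtain
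\begin{align}
\eqref{d1}+\eqref{d2}&\to S^2I_s+S'^2I_u-4S'T_u+3t(T_1+T_2)+4B_t+4B_u-2(B_1+B_2)\ ,\nonumber\\
\eqref{d3}+\eqref{d4}&\to-\textstyle\sum_i(8m_i^2-t)T_i+2(B_1+B_2)\ ,\\
\eqref{d5}&\to S'(2T_u-tI_u)-2t(T_1+T_2)-4B_t-4B_u\ .\nonumber
\end{align}
All bubble integrals cancel in the sum. In terms of
\begin{equation}
Y=SI_s+S'I_u\ ,\qquad X_{s,u}=2T_{s,u}-tI_{s,u}\ ,\qquad U=\sum_i(4m_i^2-t)T_i\ ,
\end{equation}
the three scalar amplitudes are
\begin{equation}
\label{ABC}
\begin{gathered}
\cA^{(1)}=a^2\,(SY-S'X_u-2U)\ ,\qquad \cB^{(1)}=a^2\,(S'Y+SX_s-2U)\ ,\\
\cC^{(1)}=-4mMa^2\,(X_s+X_u)\ .
\end{gathered}
\end{equation}
The second follows from the first by $s\leftrightarrow u$ and $S\leftrightarrow-S'$. The third comes from the direct and crossed photino loops with a mass insertion on each matter line. Each has numerator $-8mM\,k\cdot k'=-4mM(D_0+D_0'-t)$.

We now insert \eqref{ABC} in \eqref{ward}. Using $S=4mM\gamma$ and $2s-S-S'=2u$, we find
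\begin{equation}
\label{HN}
H^{(1)}=2mMa^2\,(Y+X_u)\ ,\qquad N^{(1)}=2a^2\,(sX_s+uX_u-U)\ .
\end{equation}
Together with section \ref{sec:ff}, this is the complete one-loop elastic amplitude for all sixteen states, at any energy.

\section{Effective Hamiltonian}
\label{sec:Heff}

\subsection{Power counting}
\label{sec:count}

We use the standard separation into hard, soft, potential and ultrasoft modes \cite{CL,BeS,PS}, at fixed $m/M$. Integrating out the hard modes leaves two particles, with positions $\vec x_i$ and oscillators $c_i$, coupled to the vector multiplet. Integrating out the soft and potential modes of that multiplet leaves a Hamiltonian coupled to ultrasoft fields, which we treat in section \ref{sec:us}. A term in this Hamiltonian that comes from $g$ gauge propagators and $h$ hard loops has the form
\begin{equation}
\label{counting}
\frac{\alpha^{g+h}}{r}\,\frac{v^w}{(mr)^d}\ \sim\ m\,\alpha^{g+h+w+d+1}\ ,
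\end{equation}
up to logarithms. Here $v$ is a velocity, and $\delta^{(3)}(\vec r)$ counts as $r^{-3}$.

We claim that $d\geq g-1$, and that the terms with $d=g-1$ are those of the classical electrodynamics of two point charges. To see this, work with the worldline action in the variables $\vec x_i$ and $\theta_i=c_i/\sqrt{m_i}$. Both kinetic terms are then proportional to $m_i$. The leading couplings are of the form $A_\mu\dot x^\mu$, $\theta\lambda$, $\theta^\dagger\theta F$ and $\theta^\dagger\theta\auxD$, and carry no power of the mass. By dimensional analysis, no vertex with more fields or derivatives carries a positive power. So every worldline propagator costs a factor $1/m$, and so does every pair of external oscillators.

Apart from hard loops the vector multiplet is free. A connected diagram with $g$ gauge propagators therefore needs at least $g-1$ worldline propagators, or vertices that are at least as suppressed. Equality requires a tree with no external oscillators. Such a tree has no fermion lines, since these would have to close, and so it is a diagram of the classical theory. This proves the claim. Gauge lines in a tree that return to their own worldline are scaleless unless they are ultrasoft.

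Through order $\alpha^6$, the possible terms are then as follows.
\begin{itemize}
\item Terms with $g+h\leq2$ are fixed by the tree and one-loop amplitudes.
\item Terms with $g=3$ and $h=0$ have $d\geq2$. They contribute only through $d=2$, $w=0$, which is a classical, spin-independent potential $a^3/r^3$.
\item By section \ref{sec:ff} and $G_i(0)=1$, hard loops first change the coupling to one gauge field at order $1/m^2$. Operators with two fields also start at that order, with $\lambda\lambda/m^2$. Connecting any of these into a diagram with $g=2$ costs at least one more factor $1/m$. So terms with $g=2$ and $h\geq1$ start at $\alpha^7$.
\item Hard two-loop diagrams give a contact term $\alpha^3\delta^{(3)}(\vec r)/m^2$. It is of order $\alpha^6$ and affects only $l=0$.
\end{itemize}
Everything else is of order $\alpha^7$ or higher. Terms that vanish on shell can be removed by unitary transformations that respect this counting. The change of variables \eqref{Qb} also respects it, since it shifts $\vec r$ by an amount of order $1/m$. It is therefore enough to find a Hamiltonian that reproduces $\cA$ and $\cF$ through one loop and has the correct classical limit at order $a^3$.

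\subsection{Wave equations}

Following Todorov \cite{Todorov}, define $m_W=mM/W$ and $E_W=\gamma m_W$, so that $E_W^2-m_W^2=p^2$. In the two channels we start from the equations
\begin{equation}
\label{wave}
\Bigl[\Bigl(E_W+\frac ar\Bigr)^2+\vec\nabla^2-m_W^2\Bigr]\Phi=0\ ,\qquad
\Bigl[\Gamma^0\Bigl(E_W+\frac ar\Bigr)+i\vec\Gamma\cdot\vec\nabla-m_W\Bigr]\Psi=0\ ,
\end{equation}
where the $\Gamma^\mu$ are Dirac matrices. Their Born amplitudes, multiplied by $8\pi W$, are exactly \eqref{tree}. Their bound states occur when $\gamma=E_W/m_W$ takes the Sommerfeld values, with $j=l$ in the first equation and $j=l\pm\frac12$ in the second. Since $W^2=m^2+M^2+2mM\gamma$, this gives \eqref{BIZ}.

We also need their second Born amplitudes for a potential screened by $e^{-\kappa r}$ \cite{Dalitz}. In our normalization these are
\begin{align}
\cA^{(1)}_{\rm KG}&=i\delta\,\cA^{(0)}+\frac{4\pi^2a^2W}{q}\ ,\qquad\qquad \delta=a\coth\zeta\,\ln\frac{q^2}{\kappa^2}\ ,\label{born0}\\
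\cF^{(1)}_{\rm D}&=i\delta\,\cF^{(0)}+2\pi a^2W\left[\frac{2\pi}q-\frac\pi p-\frac ip\ln\frac{4p^2}{q^2}\right]\frac{1+\Sigma}{1+x}\ .\label{born1}
\end{align}
The last term in \eqref{born0} is the Fourier transform of the $a^2/r^2$ term in \eqref{wave}.

\subsection{One-loop potentials}

Near threshold, the integrals of appendix \ref{app:int} are
\begin{align}
Y&=\left[\frac{4\pi i\coth\zeta}{q^2}-\frac4{3mM}+\ldots\right]\ln\frac{q^2}{\kappa^2}\ ,\label{Yexp}\\
U&=-\frac{\pi^2}{q}\sum_i\sqrt{4m_i^2+q^2}-4\sum_i\Bigl(\ln\frac q{m_i}-1\Bigr)+\ldots\ ,\label{Uexp}\\
X_s&=-\frac{\pi}{pW}\Bigl(\pi+i\ln\frac{4p^2}{q^2}\Bigr)-\frac2{mM}\Bigl(\ln\frac q{\bar m_+}-1\Bigr)+\ldots\ ,\label{Xsexp}\\
X_u&=\frac2{mM}\Bigl(\ln\frac q{\bar m_{1/2}}-1\Bigr)+\ldots\ ,\label{Xuexp}
\end{align}
where $\ln\bar m_+=(M\ln m+m\ln M)/(M+m)$. The terms that contain $\pi$ are exact. We call the others even. The dots stand for corrections to the even terms of relative order $p^2/\mu^2$, which affect the spectrum at order $\alpha^7$.

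The leading even terms cancel in $N^{(1)}$. This follows from the threshold values $s=(M+m)^2$ and $u=(M-m)^2$, and from
\begin{equation}
\label{Ncancel}
(M+m)^2\ln\bar m_+-(M-m)^2\ln\bar m_{1/2}=2mM\ln(mM)\ .
\end{equation}
Subtracting \eqref{born0} and \eqref{born1} from \eqref{ABC} and \eqref{HN} removes all imaginary parts. Using $\bar m_0\bar m_{1/2}=mM$, we are left with
\begin{equation}
\label{remainder}
\cA^{(1)}-\cA^{(1)}_{\rm KG}=a^2\,(K_0+\Xi+\ldots)\ ,\qquad
\cF^{(1)}-\cF^{(1)}_{\rm D}=a^2\Bigl(K_{1/2}+\Xi\,\frac{1+\Sigma}{1+x}+\ldots\Bigr)\ ,
\end{equation}
where
\begin{align}
K_{0,\,1/2}&=-\frac{32}3\ln\frac q\kappa+8\Bigl(\ln\frac q{\bar m_{0,\,1/2}}-1\Bigr)\ ,\label{K}\\
\Xi&=\frac{2\pi^2}q\Bigl(\sum_i\sqrt{4m_i^2+q^2}-2W\Bigr)=-\frac{\pi^2p^2(1+x)}{\mu\,q}+\ldots\ .
\end{align}

A remainder in the amplitude is reproduced by a potential equal to $-1/(4mM)$ times that remainder. The terms $K$, together with \eqref{ff} and \eqref{vp}, give the potential of order $\alpha^5$,
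\begin{equation}
\label{V5}
V_5(q)=\frac{a^2}{mM}\left[\frac83\ln\frac q\kappa-2\ln\frac q{\bar m}+2\right]+\frac{4a}3\sum_i\frac{\alpha_i}{m_i^2}\left[\ln\frac{m_i}\kappa-\frac14\right] .
\end{equation}
Here $\bar m$ is $\bar m_0$ or $\bar m_{1/2}$ according to the channel.

The term $\Xi$ gives a potential of order $\alpha^6$. The Fourier transform of $1/r^2$ is $2\pi^2/q$, so we can write it as
\begin{equation}
\label{V6}
V_6=\frac{a^2}{16\mu\,mM}\,\Omega+\beta\,\frac{a^3}{mM\,r^3}\ ,\qquad
\Omega=\begin{cases}\{p_k,\{p_k,r^{-2}\}\}&\text{for spin }0\ ,\\ \{\vec\sigma\cdot\vec p,\{\vec\sigma\cdot\vec p,r^{-2}\}\}&\text{for spin }\frac12\ .\end{cases}
\end{equation}
We have included the one long-range two-loop term allowed by section \ref{sec:count}. Its coefficient $\beta$ is the same in both channels.

\subsection{The classical term}

In the classical limit, \eqref{wave} and \eqref{V6} determine the squared momentum at radius $r$ to be
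\begin{equation}
p^2+\frac{f_1}r+\frac{f_2}{r^2}+\frac{f_3}{r^3}\ ,
\end{equation}
with, to the required order,
\begin{equation}
f_1=2E_Wa\ ,\qquad f_2=a^2\Bigl(1-\frac{p^2}{2mM}\Bigr)\ ,\qquad f_3=-(1+2\beta)\frac{\mu a^3}{mM}\ .
\end{equation}
For angular momentum $J$, the third-order term in the deflection toward the center is
\begin{equation}
\label{angle1}
\frac1{J^3}\Bigl(\frac{f_1f_2}p-\frac{f_1^3}{12p^3}+2pf_3\Bigr)=\frac{a^3}{J^3}\left[\frac2v-\frac2{3v^3}-(3+4\beta)\frac pW+O(v^3)\right] ,
\end{equation}
where $v=\tanh\zeta$. The conservative deflection of two classical charges is known at this order \cite{SVSB,BGHLZ}. Written for attractive charges in terms of $J$, eq.\ (1.13) of ref.\ \cite{SVSB} is
\begin{equation}
\label{angle2}
\frac{a^3}{J^3}\,\frac{(m^2+M^2)(4\gamma^2-6)-4mM\gamma(\gamma^2-3v^2)}{3W^2\gamma^2v^3}
=\frac{a^3}{J^3}\left[\frac2v-\frac2{3v^3}-\frac{4p}W\right] .
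\end{equation}
Comparing \eqref{angle1} with \eqref{angle2} gives
\begin{equation}
\beta=\tfrac14\ .
\end{equation}

\subsection{Ultrasoft fields}
\label{sec:us}

Ultrasoft photons, with energy $\omega\sim\mu a^2$, couple to the electric dipole moment of the atom as they do in QED. The strength of the coupling is
\begin{equation}
\alpha_d=\alpha\Bigl(\frac1m+\frac ZM\Bigr)^2=\frac{\alpha_1}{m^2}+\frac{\alpha_2}{M^2}+\frac{2a}{mM}\ .
\end{equation}

No other ultrasoft coupling contributes before order $\alpha^7$. The shift is quadratic in the amplitudes for transitions between different Bohr levels. The leading photino coupling, the magnetic moments, and the change of the dipole moment under \eqref{Qb} act only on the oscillators, and so cause no such transitions. A photino transition costs a further factor $v$ or $\omega r$. Its amplitude is then smaller than the electric dipole amplitude by $\sqrt{\omega/m}\sim\alpha$. The amplitudes of higher photon multipoles are also smaller by at least a factor $\alpha$, and none of these interferes with the electric dipole.

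To match the dipole coupling we use the argument familiar from QED \cite{FW}, with a cutoff $|\vec k|<\Lambda$ on the ultrasoft photons. In scattering, with $\omega^2=\vec k^2+\kappa^2$, they correct the Born amplitude by the relative amount
\begin{equation}
-\frac12\int^\Lambda\frac{d^3k}{(2\pi)^32\omega}\,\frac{4\pi\alpha_d\,q^2}{\omega^2}\Bigl(1-\frac{\vec k^2}{3\omega^2}\Bigr)=-\frac{\alpha_d\,q^2}{3\pi}\Bigl(\ln\frac{2\Lambda}\kappa-\frac56\Bigr)\ .
\end{equation}
Multiplied by the Coulomb potential $-4\pi a/q^2$, this reproduces the whole $\kappa$-dependence of \eqref{V5}, namely $-\frac43a\alpha_d\ln\kappa$. The potential in the cut-off theory is therefore \eqref{V5} with $\ln\kappa$ replaced by $\ln2\Lambda-\frac56$.

In a bound state the same photons give Bethe's shift \cite{Bethe},
\begin{equation}
\label{us}
\frac{4\alpha_d\,\mu^3a^4}{3\pi n^3}\left[\delta_{l0}\ln\frac{2\Lambda}{\mu a^2}-\ln k_0(n,l)\right] .
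\end{equation}
The cutoff cancels in the sum, and we arrive at
\begin{equation}
\label{rule}
E^{(5)}=\vev{V_5}\Big|_{\ln\kappa\,=\,\ln(\mu a^2)-5/6}-\frac{4\alpha_d\,\mu^3a^4}{3\pi n^3}\ln k_0(n,l)\ .
\end{equation}

\section{Energy shifts}
\label{sec:levels}

The multiplets with a given $n$ are distinguished by superspin, parity and R-charge, so they do not mix. Cross terms between $V_5$ and the fine structure in \eqref{wave} are of order $\alpha^7$. We thus need only the expectation values of $V_5$ and $V_6$ in Schr\"odinger wave functions, which are listed in appendix \ref{app:coulomb}.

\subsection{$l=0$-states}

The coefficient of $\ln q$ in the first bracket of \eqref{V5} is $\frac23$. By \eqref{rule} and \eqref{lnq}, that bracket contributes $|\psi(0)|^2a^2/mM$ times
\begin{equation}
\frac23\bigl(\ln\mu a+h_n\bigr)-\frac83\Bigl(\ln\mu a^2-\frac56\Bigr)+2\ln\bar m_j+2
=\frac{14}3\ln\frac1a+\frac{38}9+\frac23h_n+2\ln\frac{\bar m_j}\mu\ .
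\end{equation}
The second bracket of \eqref{V5} becomes $\ln(m_i/\mu a^2)+\frac7{12}$. Adding the Bethe logarithm gives \eqref{Crad} and \eqref{Crec0}.

At sixth order, $\vev{p_k\,r^{-2}p_k}$ is finite, while the Schr\"odinger equation gives
\begin{equation}
\label{eom}
\vev{\{\vec p^{\,2},r^{-2}\}}=4\mu\,\vev{E_nr^{-2}+ar^{-3}}\ .
\end{equation}
With $\beta=\frac14$, the divergent part of $\vev{V_6}$ is therefore $a^3\vev{r^{-3}}/2mM$ in both channels. With a short-distance cutoff $r_0$,
\begin{equation}
\vev{r^{-3}}=4\pi|\psi(0)|^2\Bigl[\ln\frac1{\mu a\,r_0}+O(1)\Bigr]\ .
\end{equation}
The dependence on $r_0$ cancels against the two-loop contact term. The coefficient of that term is cubic in the couplings and otherwise depends only on $r_0$ and the masses, so it contains no $\ln a$. The logarithm that remains is \eqref{E60}.

This logarithm is the same for $\cR_0$ and $\cR_{1/2}$. The splitting \eqref{ssplit} then follows from \eqref{old}, \eqref{Crec0} and $\ln(\bar m_0/\bar m_{1/2})=\frac{M+m}{M-m}\ln\frac Mm$.

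\subsection{$l>0$-states}

The constant terms of $V_5(q)$ are delta functions and drop out. The Fourier transform of $\ln q$ is $-1/4\pi r^3$, so in both channels
\begin{equation}
V_5(r)=-\frac{a^2}{6\pi\,mM\,r^3}\qquad(r>0)\ .
\end{equation}
This is one seventh of the corresponding potential in QED \cite{ZPP}. Inserting it in \eqref{rule} gives \eqref{Crad} and \eqref{Crecl}.

For $V_6$ we use the operator identities
\begin{equation}
2p_k\,r^{-2}p_k=\{\vec p^{\,2},r^{-2}\}+\frac2{r^4}\ ,\qquad
\vec\sigma\cdot\vec p\;r^{-2}\,\vec\sigma\cdot\vec p=p_k\,r^{-2}p_k-\frac{2\,\vec\sigma\cdot\vec L}{r^4}\ .
\end{equation}
Let $\xi$ be the eigenvalue of $\vec\sigma\cdot\vec L$ in the spin-$\frac12$ channel, and zero in the spin-$0$ channel. Then \eqref{V6} and \eqref{eom} give
\begin{equation}
\vev{V_6}=\frac{a^2}{8\mu\,mM}\Bigl\langle\frac{4\mu E_n}{r^2}+\frac{6\mu a}{r^3}+\frac{1-2\xi}{r^4}\Bigr\rangle\ .
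\end{equation}
All three expectation values converge for $l>0$. Kramers' relation \eqref{kramers} turns the first two into $(2l-1)(2l+3)\vev{r^{-4}}$, so that
\begin{equation}
\label{V6final}
\vev{V_6}=\frac{a^2}{4\mu\,mM}\,\bigl[2l(l+1)-1-\xi\bigr]\,\vev{r^{-4}}\ .
\end{equation}
Inserting \eqref{rpow} gives \eqref{E6l}, which completes the derivation of \eqref{main}.

\section{Conclusions and outlook}
\label{sec:concl}

The spectrum is collected in section \ref{sec:results}. We close with three remarks.

\paragraph{Origin of the fine structure degeneracy} In refs.\ \cite{HK,RW} the degeneracy at order $\alpha^4$ for arbitrary $m/M$ appeared only after the mixing matrices were diagonalized. Here it has a simple cause. The tree amplitude in the spin-$\frac12$ channel is exactly the Dirac amplitude, and the first departure from the Dirac equation is the one-loop remainder \eqref{remainder}.

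\paragraph{The missing constant} We have not computed the non-logarithmic term of order $\alpha^6$ for $l=0$. It requires the hard two-loop amplitudes at threshold. The identities \eqref{ward} hold at two loops, so that calculation can also be done with external scalars only.

\paragraph{Positronium} Setting $M=m$ and $Z=1$ in our formulas gives the exchange contributions for supersymmetric positronium, provided the vacuum polarization \eqref{vp} is counted for one family only. To extend the results of refs.\ \cite{BLP,DVS} to order $\alpha^5$, one would have to add the one-loop annihilation amplitudes.

\appendix

\section{Coulomb expectation values}
\label{app:coulomb}

Let $H_0=\vec p^{\,2}/2\mu-a/r$, with eigenvalues $E_n=-\mu a^2/2n^2$ and $|\psi(0)|^2=\delta_{l0}\,\mu^3a^3/\pi n^3$. The following formulas are standard \cite{PS,EGS,ZPP}. The Bethe logarithm is
\begin{equation}
\label{bethe}
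\ln k_0(n,l)=\frac{n^3}{2\mu^3a^4}\Bigl\langle p_k\,(H_0-E_n)\ln\frac{2|H_0-E_n|}{\mu a^2}\;p_k\Bigr\rangle\ .
\end{equation}
For $l=0$, the potential whose Fourier transform is $\ln q$ has expectation value
\begin{equation}
\label{lnq}
\vev{\ln q}=|\psi(0)|^2\,(\ln\mu a+h_n)\ .
\end{equation}
For $l>0$,
\begin{equation}
\label{rpow}
\vev{r^{-3}}=\frac{2\mu^3a^3}{n^3\,l(l+1)(2l+1)}\ ,\quad
\vev{r^{-4}}=\frac{4\mu^4a^4\,[3n^2-l(l+1)]}{n^5\,l(l+1)(2l-1)(2l+1)(2l+3)}\ ,
\end{equation}
and Kramers' relation reads
\begin{equation}
\label{kramers}
4\mu E_n\vev{r^{-2}}+6\mu a\vev{r^{-3}}=(2l-1)(2l+3)\vev{r^{-4}}\ .
\end{equation}

\section{Loop integrals}
\label{app:int}

The scalar integrals are known \cite{BD}. We derive the forms used in the text. The two massive denominators combine into $k^2-2k\cdot P$, where $P=yp_1-(1-y)p_2$ in the $s$-channel and $P=yp_1+(1-y)p_4$ in the $u$-channel. With $\cosh\zeta'=\gamma-q^2/2mM$, the integrals $J_{s,u}=\int_0^1dy/(P^2-i0)$ are
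\begin{equation}
J_s=\frac{i\pi-\zeta}{mM\sinh\zeta}\ ,\qquad J_u=\frac{\zeta'}{mM\sinh\zeta'}\ .
\end{equation}

\paragraph{Boxes} As $\kappa\to0$,
\begin{equation}
I_{s,u}=\int_0^1dy\int_0^1dz\int_0^\infty\frac{\rho\,d\rho}{[\rho^2P^2+z(1-z)q^2+\kappa^2]^2}=\frac{J_{s,u}}{q^2}\ln\frac{q^2}{\kappa^2}\ .
\end{equation}
Hence
\begin{equation}
Y=\frac4{q^2}\bigl[(i\pi-\zeta)\coth\zeta+\zeta'\coth\zeta'\bigr]\ln\frac{q^2}{\kappa^2}\ .
\end{equation}
The expansion $\zeta\coth\zeta=1+\frac23(\gamma-1)+\ldots$ gives \eqref{Yexp}.

\paragraph{Triangles with two massive lines} Since $T_{s,u}=-\frac12\int_0^1dy\,P^{-2}\ln(P^2/\kappa^2)$, the combinations $X$ are infrared finite:
\begin{equation}
X_{s,u}=-\int_0^1\frac{dy}{P^2}\ln\frac{P^2}{q^2}\ .
\end{equation}
In the $u$-channel at threshold $P^2=(ym+(1-y)M)^2$, which gives \eqref{Xuexp}. In the $s$-channel $P^2=P_0^2-p^2-i0$, where $P_0=yW-E_2$ runs from $-E_2$ to $E_1$. Extending this range to the real line and using
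\begin{equation}
\int_{-\infty}^\infty\frac{dP_0}{P_0^2+\eta^2}\ln\frac{P_0^2+\eta^2}{q^2}=\frac\pi\eta\ln\frac{4\eta^2}{q^2}\ ,\qquad\eta=-ip\ ,
\end{equation}
gives the first term of \eqref{Xsexp}. The two tails that must be removed are analytic in $p^2$. At $p=0$ they give the second term.

\paragraph{Triangles with one massive line} With $\eta^2=z(1-z)q^2/m_i^2$,
\begin{equation}
T_i=-\frac1{m_i^2}\int_0^1dz\int_0^\infty\frac{d\rho}{(1+\rho)(\rho^2+\eta^2)}=-\frac1{m_i^2}\int_0^1\frac{dz}{1+\eta^2}\Bigl(\frac\pi{2\eta}+\ln\eta\Bigr)\ .
\end{equation}
The first term integrates to $-\pi^2/(q\sqrt{4m_i^2+q^2})$, and the second to $-(\ln(q/m_i)-1)/m_i^2+\ldots$. This gives \eqref{Uexp}.

\section{Checks}
\label{app:checks}

\paragraph{Absence of spurious poles} The identities \eqref{ward} and the decomposition \eqref{Fdef} involve division by $t$ and by $1+x$. The combination $\cB-\cA+\gamma\,\cC$ formed from \eqref{ABC} does contain an explicit factor $t$. At $x=-1$, where $q=2p$, the terms in $N^{(1)}$ that contain $\pi$ cancel exactly, and the leading even terms cancel by \eqref{Ncancel}. These cancellations test the sign of $\cC$ and the coefficients of the triangles.

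\paragraph{The form factor} The slope in \eqref{ff} can also be computed from the fermion vertex. The photon loop gives the QED Dirac form factor, $-(\alpha q^2/3\pi m^2)(\ln(m/\kappa)-\frac38)$. The photino loop adds
\begin{equation}
\frac\alpha{2\pi}\int dy_1dy_2\left[\frac{2m^2y(1-y)}\Delta-\ln\Delta\right]-(q\to0)=-\frac{\alpha q^2}{8\pi m^2}+O(q^4)\ ,
\end{equation}
where $y=y_1+y_2\leq1$ and $\Delta=y^2m^2+y_1y_2q^2$. The constant $\frac38$ cancels, in agreement with \eqref{ff}.

\paragraph{Ordinary muonium at order $\alpha^5$} The spin triplet $s$-state of two fermions lies in $\cR_{1/2}$. Its double exchange amplitude is that of QED plus two photino boxes,
\begin{equation}
4a^2\int\frac{d^4k}{i\pi^2}\sum_\pm\left[\frac{(\bar v_2\slashed kP_\pm u_1)(\bar u_3\slashed k'P_\pm v_4)}{D_0D_0'D_1D_2}-\frac{(\bar u_4\slashed kP_\pm u_1)(\bar u_3\slashed k'P_\pm u_2)}{D_0D_0'D_1D_2'}\right] ,
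\end{equation}
where $P_\pm$ are the chiral projectors. Removing these boxes from our answer must give the known QED levels.

For the leading even terms we may take the spinors at rest. The parametrization of appendix \ref{app:int} then gives, in each box,
\begin{equation}
k^0k'^0\to\int_0^1\frac{dy}{2P^2}\Bigl(\frac12\ln\frac{P^2}{q^2}-1\Bigr)\ ,\qquad
k^ik'^j\to\int_0^1\frac{dy}{2P^2}\Bigl(\frac{\delta^{ij}}2\ln\frac{P^2}{q^2}-\hat q^i\hat q^j\Bigr)\ .
\end{equation}
On the triplet, with $\tau=(\vec\sigma_1\cdot\hat q)(\vec\sigma_2\cdot\hat q)$, the two boxes sum to
\begin{equation}
4mMa^2\bigl[X_u-X_s+(1+\tau)J_u-(1-\tau)J_s\bigr]_{\rm even}=8a^2\Bigl(\ln\frac{q^2}{\bar m_{1/2}\bar m_+}-1\Bigr)\ .
\end{equation}
Subtracting this from $a^2K_{1/2}$ and applying \eqref{rule} gives
\begin{equation}
C^{\rm QED}_{\rm rec}=\frac23\ln\frac1a-\frac83\ln k_0(n,0)+\frac{20}9+\frac{14}3h_n-2\ln\frac{\bar m_+}\mu\ .
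\end{equation}
The first four terms are those of Salpeter's recoil correction \cite{Salpeter,EGS}. The last can be written as
\begin{equation}
-2\,\frac{M^2\ln(m/\mu)-m^2\ln(M/\mu)}{M^2-m^2}-\frac{2mM}{M^2-m^2}\ln\frac Mm\ .
\end{equation}
These are the mass-dependent term of Salpeter's correction and the triplet's share of the hyperfine recoil correction \cite{Arnowitt}. The agreement tests the Ward identities, the one-loop amplitudes and the ultrasoft matching, including the rational constants.

\paragraph{Scalar QED at order $\alpha^6$} Omitting $\auxD$ and the photino in section \ref{sec:double} changes the coefficient of $T_i$ in $\cA^{(1)}$ from $-2(4m_i^2-t)$ to $-4(2m_i^2-t)$. The other changes are even terms or affect only $s$-waves. The new coefficient adds $a^2/(4\mu\,mM\,r^4)$ to $V_6$, so the bracket in \eqref{V6final} becomes $2l(l+1)$. Together with the expansion of \eqref{BIZ}, this reproduces, for arbitrary masses, the order $\alpha^6$ levels of two point-like spinless particles in eq.\ (47) of ref.\ \cite{ZPP}. Those levels were obtained by a different method.

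\end{document}
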